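\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Residual finiteness and MF crossed products]{Residual finiteness and MF crossed products: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


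\begin{abstract}
We give a short self-contained proof of the theorem of Kerr and Nowak which characterizes the MF property
for reduced crossed products of zero-dimensional compact metrizable spaces by free groups in terms of
residual finiteness of the action. Earlier proofs rely on the Haagerup--Thorbj{\o}rnsen theorem.
Here that theorem and the exactness of the free group are both replaced by one estimate, which comes from the
product rule on the unitary group and a count of the edges of a finite tree.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra is MF when its algebraic operations and its norm can be modelled approximately by matrices.
For a crossed product it is natural to try to build the matrices out of finite models of the dynamics.
Kerr and Nowak called an action residually finite when such finite models exist. They proved that, for
a free group $F_r$ acting on a zero-dimensional compact metrizable space $X$, this condition is necessary and sufficient
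for $C(X)\rtimes_\lambda F_r$ to be MF \cite[Thm.\ 3.10]{KerNow12}. The purpose of this paper is to
prove their result (Theorem~\ref{T-main}) by elementary means.

Necessity comes down to comparing ranks of projections. The difficulty is in sufficiency, where one must bound the norms of
matrices from above by the reduced norm. When $X$ is a point this is already the theorem of Haagerup and Thorbj{\o}rnsen
that $C^*_\lambda (F_r)$ is MF \cite{HaaTho05}. Kerr and Nowak combine that theorem with Voiculescu's
noncommutative Weyl--von Neumann theorem, and Rainone follows the same route for actions on AF algebras \cite{Rai14}.
The shortest deduction that we know uses Fell absorption and the exactness of $F_r$ in place of Voiculescu's theorem.
It goes back to Rainone and Schafhauser \cite{RaiSch19}, and a concise version is in \cite[Sect.\ 2.1]{GaoKunMj26}.

All of these arguments leave the main work to \cite{HaaTho05} or to one of its successors.
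The proof in \cite{HaaTho05} linearizes polynomials in Gaussian matrices and analyzes matrix-valued Stieltjes transforms,
and the result was carried over to Haar unitaries in \cite{ColMal14}. Later proofs use interpolation with
free operators \cite{Par20,BanBoeHan23}, nonbacktracking operators and Weingarten calculus \cite{BorCol23}, or
expansions in $1/N$ together with polynomial approximation \cite{CheGarTroHan24,CheGarHan24}. Very recently, sharp
bounds for Gaussian matrices have been obtained from creation and annihilation operators and Lehner's norm formula \cite{BKNPW26}.

We use none of these results. The starting point is the usual paradoxical decomposition of the free group.
For a generator or inverse generator $s$, let $D_s$ be the projection of $\ell^2 (F_r)$ onto the span of the reduced words
which begin with $s$, and let $Q$ be the projection onto $\Cb\delta_e$. Then
\begin{equation}\label{E-model}
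D_s + \lambda_s D_{s^{-1}} \lambda_s^* = 1, \qquad Q + \sum_s D_s = 1, \qquad D_s \geq 0 .
\end{equation}
Now replace the $\lambda_s$ by Haar random $N\times N$ unitaries, acting by multiplication on matrix-valued functions.
It turns out that there are first-order differential operators $D_s$ which satisfy the two identities exactly on words in the unitaries,
and the inequality up to $q/N$ on polynomials of degree at most $q$ (Lemma~\ref{L-relations}).
These relations give an explicit approximate intertwiner with the regular representation, and hence a norm bound
(Proposition~\ref{P-norm}). The bound involves only a finite ball in the group, on which a good finite model
is almost indistinguishable from the action. It therefore applies directly to the crossed product.
No linearization, free probability, moment combinatorics, concentration of measure, or tensor product theory is needed.

Several ingredients come from earlier work. Bounding a random matrix through its action on polynomials of low degree is the
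method used for Gaussian series by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW26}.
Shlyakhtenko \cite{Shl26} derives strong convergence for matrices of $q$-creation operators from approximate Cuntz relations,
and in his study of fermionic matrices he uses Casimir-type operators of the same form as our $D_s$.
These two papers are the closest in method to this one. The differentiation that we perform is the one behind the
Schwinger--Dyson equations, which Hastings applied to norm estimates in \cite{Has07}. The intertwiner is modelled on
the averaging along geodesics which shows that $F_r$ acts amenably on its boundary \cite[Sect.\ 5.1]{BroOza08}.
The form of the matrix models for the crossed product and the idea of the converse are from \cite{KerNow12}.
What appears to be new is the realization of \eqref{E-model} for Haar unitaries and the proof of the norm bound that results from it.

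Section~\ref{S-defn} contains the definitions, Section~\ref{S-unitaries} the norm bound,
and Section~\ref{S-crossed} the two directions of the theorem.

We close the introduction by fixing notation. The rank $r$ lies in $\{ 1,2,\dots ,\infty \}$, the set of free generators of $F_r$
and their inverses is $S$, the word length of $g$ is $|g|$, and $B_n = \{ g : |g|\leq n\}$.
On matrices, $\Tr$ is the usual trace and $\tr$ the normalized one.
Given a continuous action $F_r \curvearrowright X$, the finite sums $\sum_t f_t u_t$ with $f_t \in C(X)$ form a dense
$^*$-subalgebra of $C(X)\rtimes_\lambda F_r$, in which $u_t fu_t^* = \alpha_t (f)$ for $\alpha_t (f)(x) = f(t^{-1} x)$.
We need two basic facts about this algebra \cite[Sect.\ 4.1]{BroOza08}. For every $x\in X$ it has a representation $\pi_x$
on $\ell^2 (F_r)$ with $\pi_x (fu_t )\delta_h = f(thx)\delta_{th}$, and the map $\sum_t f_t u_t \mapsto f_e$ extends to a
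faithful conditional expectation $\cE$ onto $C(X)$. We also use the fact that free groups are residually finite.

\section{Residual finiteness and the MF property}\label{S-defn}

Let $X$ be a compact metrizable space with a compatible metric $\rho$.

\begin{definition}[\cite{KerNow12}]\label{D-rf}
A continuous action $F_r \curvearrowright X$ is {\it residually finite} if, given $\varepsilon > 0$ and a finite set
$K\subseteq F_r$, one can find a finite $F_r$-set $E$ and a map $\zeta : E\to X$ with $\varepsilon$-dense image such that
$\rho (\zeta (tz),t\zeta (z)) < \varepsilon$ whenever $t\in K$ and $z\in E$.
\end{definition}

Equivalently, there are finite $F_r$-sets $E_k$ and maps $\zeta_k : E_k \to X$ with $1/k$-dense image such that
\begin{equation}\label{E-equiv}
\lim_{k\to\infty} \max_{z\in E_k} \rho (\zeta_k (tz),t\zeta_k (z)) = 0
\end{equation}
for every $t\in F_r$. By uniform continuity the elements $t$ which satisfy \eqref{E-equiv} form a subgroup, so in the
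definition it is enough to consider finite sets $K$ of free generators.
We can also arrange that each $t\neq e$ has no fixed point in $E_k$ for all large $k$. To do so, take a decreasing sequence of
finite-index normal subgroups $H_k$ with trivial intersection, replace $E_k$ by $E_k \times F_r /H_k$,
and compose $\zeta_k$ with the first coordinate projection.

\begin{definition}\label{D-mf}
A separable $C^*$-algebra is {\it MF} if it embeds into $\prod_k M_{d_k} / \bigoplus_k M_{d_k}$ for some positive integers $d_k$.
\end{definition}

This is one of the equivalent forms of the definition of Blackadar and Kirchberg \cite[Thm.\ 3.2.2]{BlaKir97}.
The norm of the class of a sequence $(a_k)$ in the quotient is $\limsup_k \| a_k \|$.

\section{Haar unitaries and the Cayley tree}\label{S-unitaries}

In this section $r$ is finite. Let $\Omega = \cU (N)^r$ be the space of homomorphisms from $F_r$ to the unitary group $\cU (N)$,
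equipped with Haar probability measure, and let $U_g : \Omega\to M_N$ be evaluation at $g\in F_r$.
We give $L^2 (\Omega ,M_N)$ the norm $\| \xi \|^2 = \Eb \tr (\xi^* \xi )$ and let matrix-valued functions act on it
by left multiplication. Thus $g\mapsto U_g$ is a unitary representation.
Let $\cP_q$ be the finite-dimensional subspace of functions whose entries are polynomials of degree at most $q$ in the entries
of the $U_s$ for $s\in S$. It contains
\[
\cW_q = \operatorname{span} \{ U_g : g\in B_q \} .
\]

For $s\in S$ and a self-adjoint $A\in M_N$, consider the flow on $\Omega$ which replaces $U_s$ by $e^{i\theta A} U_s$, and hence
$U_{s^{-1}}$ by $U_{s^{-1}} e^{-i\theta A}$, and which fixes the other generators. Let $\partial_{s,A}$ be $-i$ times
the derivative along this flow. It obeys the product rule, and
\begin{equation}\label{E-deriv}
\partial_{s,A} U_s = AU_s , \qquad \partial_{s,A} U_s^* = -U_s^* A , \qquad
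\partial_{s,A} U_t = 0 \quad (t\in S\setminus \{ s,s^{-1} \} ).
\end{equation}
So $\partial_{s,A}$ maps $\cP_q$ to itself, and it is self-adjoint there because the flow preserves Haar measure.

Let $\cB$ be an orthonormal basis of the self-adjoint matrices for the real inner product $N\Tr (AA')$.
The tensor $\sum_{A\in\cB} A\otimes A$ does not depend on the basis, and in terms of matrix units we have
\begin{equation}\label{E-basis}
\sum_{A\in\cB} A\otimes A = \frac1N \sum_{i,j} e_{ij} \otimes e_{ji} , \qquad\text{whence}\qquad
\sum_{A\in\cB} AZA = \tr (Z)1 \quad (Z\in M_N ).
\end{equation}
Define
\[
D_s \xi = \sum_{A\in\cB} A\, \partial_{s,A} \xi , \qquad Q\xi = \tr (\xi )1 .
\]
On each $\cP_q$ the operator $Q$ is an orthogonal projection, and $D_s$ is self-adjoint since $\partial_{s,A}$ commutes with
multiplication by the constant matrix $A$.

\begin{lemma}\label{L-relations}
For all $s\in S$ and $q\geq 0$ we have
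\begin{enumerate}
\item $D_s \xi + U_s D_{s^{-1}} U_s^* \xi = \xi$ for $\xi\in\cP_q$,
\item $Q\xi + \sum_{t\in S} D_t \xi = \xi$ for $\xi\in\cW_q$,
\item $D_s \geq -q/N$ on $\cP_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Put $\eta = U_s^* \xi$. By the product rule and \eqref{E-basis},
\[
D_s (U_s \eta ) = U_s \eta + \sum_{A\in\cB} AU_s \, \partial_{s,A} \eta .
\]
Evaluate the last sum at a point of $\Omega$ where $U_s$ takes the value $u$, using the basis $u\cB u^*$ instead of $\cB$.
Since $e^{i\theta uAu^*} u = ue^{i\theta A}$, at this point $\partial_{s,uAu^*} \eta = -\partial_{s^{-1} ,A} \eta$.
The sum is therefore $-\sum_{A\in\cB} uA\, \partial_{s^{-1} ,A} \eta = -uD_{s^{-1}} \eta$.

(2). By \eqref{E-deriv} the derivation $\sum_{t\in S} \partial_{t,A}$ agrees with $\xi\mapsto A\xi - \xi A$ on the generators
and their inverses, and hence on $\cW_q$. Thus $\sum_t D_t \xi = \sum_A A(A\xi - \xi A) = \xi - Q\xi$.

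(3). Fix integers $0\leq b\leq c\leq q$, indices $j_0 ,\dots ,j_c$, and a scalar monomial $h$ of degree at most $q-c$ in the
entries of the $U_t$ with $t\in S\setminus\{ s,s^{-1} \}$. Define a linear map $J : (\Cb^N )^{\otimes (c+1)} \to\cP_q$ by
\[
J(e_{i_0} \otimes\cdots\otimes e_{i_c} )
= h \prod_{k=1}^b (U_s )_{i_k j_k} \prod_{k=b+1}^c \overline{(U_s )_{i_k j_k}} \; e_{i_0 j_0} .
\]
The ranges of all such maps span $\cP_q$. Under $J$, left multiplication by $A$ corresponds to applying $A$ in the tensor factor $0$.
By \eqref{E-deriv}, $\partial_{s,A}$ corresponds to the sum of the transpose $A^{\mathsf T}$ in each of the factors $1,\dots ,b$
and $-A$ in each of the factors $b+1,\dots ,c$. Hence $D_s J = JL$ for
\[
L = \sum_{k=1}^b \bigg( \sum_{A\in\cB} A\otimes A^{\mathsf T} \bigg)_{0,k}
- \sum_{k=b+1}^c \bigg( \sum_{A\in\cB} A\otimes A \bigg)_{0,k} ,
\]
where the subscripts indicate the factors acted upon. By \eqref{E-basis}, $\sum_A A\otimes A$ is $1/N$ times the flip, while
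$\sum_A A\otimes A^{\mathsf T} = N^{-1} \sum_{i,j} e_{ij} \otimes e_{ij}$ is an orthogonal projection.
So $L$ is self-adjoint and $L\geq -q/N$. It follows that $\cP_q$ is spanned by eigenvectors of the self-adjoint operator $D_s$
whose eigenvalues are at least $-q/N$.
\end{proof}

\begin{lemma}\label{L-intertwiner}
Let $n,p\geq 1$ and put $\kappa = (1+|B_n |(p+n)/N)^{1/2}$. Then there are a Hilbert space $\cK$ and a linear map
$V : \cW_p \to \ell^2 (B_n )\otimes\cK \subseteq \ell^2 (F_r )\otimes\cK$ such that
\begin{enumerate}
\item $\| \xi \| \leq \| V\xi \| \leq \kappa \| \xi \|$ for $\xi\in\cW_p$,
\item $\| VU_t \xi - (\lambda_t \otimes 1)V\xi \| \leq 2\kappa \sqrt{|t|/n} \, \| \xi \|$ for $t\in B_p$ and $\xi\in\cW_{p-|t|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I = S\sqcup \{ 0,1,2,\dots \}$, and set $D_j = Q$ for every integer $j\geq 0$. Let $F_r$ act on $F_r \times I$
by left translation in the first coordinate. For $k\geq 0$ define pairwise disjoint subsets of $F_r \times I$ by
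\[
\Lambda_k = \{ (g,s) : s\in S,\ |g| = k,\ |gs| = k+1 \} \cup \{ (g,k-|g|) : g\in B_k \} .
\]
Note that $|\Lambda_k | = |B_{k+1} |$. If one attaches an infinite ray to every vertex of the Cayley tree, then $\Lambda_k$
can be pictured as the set of edges leaving the ball of radius $k$.

Let $\xi\in\cW_p$. By Lemma~\ref{L-relations}(2),
\[
\sum_{g\in B_k} U_g \bigg( Q + \sum_{s\in S} D_s \bigg) U_g^* \xi = |B_k | \xi .
\]
An edge $\{ g,gs\}$ of the Cayley tree with both ends in $B_k$ contributes the two terms indexed by $(g,s)$ and $(gs,s^{-1} )$,
and these add up to $\xi$ by Lemma~\ref{L-relations}(1). As $B_k$ is a tree, it has $|B_k |-1$ edges. Removing their terms leaves
\begin{equation}\label{E-level}
\sum_{(g,\beta )\in\Lambda_k} U_g D_\beta U_g^* \xi = \xi .
\end{equation}

Put $q = p+n$. By Lemma~\ref{L-relations}(3) we can form the operators $T_\beta = (D_\beta + q/N)^{1/2}$ on $\cP_q$ for $\beta\in I$.
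For $k<n$, taking the inner product of \eqref{E-level} with $\xi$ gives
\begin{equation}\label{E-mass}
\| \xi \|^2 \leq \sum_{(g,\beta )\in\Lambda_k} \| T_\beta U_g^* \xi \|^2
= \Big( 1 + |\Lambda_k | \frac{q}{N} \Big) \| \xi \|^2 \leq \kappa^2 \| \xi \|^2 .
\end{equation}
Set $\Lambda = \Lambda_0 \cup\dots\cup\Lambda_{n-1}$ and $\cK = \ell^2 (I)\otimes\cP_q$, and define
\[
V\xi = \frac{1}{\sqrt{n}} \sum_{(g,\beta )\in\Lambda} \delta_g \otimes\delta_\beta \otimes T_\beta U_g^* \xi .
\]
Then (1) is immediate from \eqref{E-mass}.

For (2), observe that $VU_t \xi$ and $(\lambda_t \otimes 1)V\xi$ have the same coordinates on $\Lambda\cap t\Lambda$, so that
\[
n\| VU_t \xi - (\lambda_t \otimes 1)V\xi \|^2
= \sum_{(g,\beta )\in\Lambda\setminus t\Lambda} \| T_\beta U_g^* U_t \xi \|^2
+ \sum_{(g,\beta )\in\Lambda\setminus t^{-1} \Lambda} \| T_\beta U_g^* \xi \|^2 .
\]
Left multiplication by $t^{\pm 1}$ increases length by at most $|t|$, and it cannot cancel the last letter of a reduced word
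longer than $t$. Hence $t^{\pm 1} \Lambda_k \subseteq\Lambda$ whenever $|t|\leq k < n-|t|$.
Each of the two sums therefore involves at most $2|t|$ of the sets $\Lambda_k$, and by \eqref{E-mass} each is at most
$2|t|\kappa^2 \| \xi \|^2$.
\end{proof}

For a finitely supported family $a = (a_t )_{t\in F_r}$ in $M_d$ and $n\geq 1$, put
\[
R_n (a) = \big\| [a_{gh^{-1}} ]_{g,h\in B_n} \big\| + 2\sum_t \| a_t \| \sqrt{|t|/n} .
\]
The block matrix here is the compression of $\sum_t a_t \otimes\lambda_t$ to $\Cb^d \otimes\ell^2 (B_n )$.

\begin{proposition}\label{P-norm}
Fix $a$ and $n$ as above, and let $\varepsilon > 0$. Then the probability that the random matrix $Y = \sum_t a_t \otimes U_t$
has operator norm greater than $R_n (a) + \varepsilon$ tends to zero as $N\to\infty$.
\end{proposition}

\begin{proof}
Write $R = R_n (a)$, and choose $m\geq 1$ such that $a$ is supported in $B_m$. Put $l = \lfloor\sqrt{N} \rfloor$ and apply
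Lemma~\ref{L-intertwiner} with $p = 2lm$, so that $\kappa\to 1$ as $N\to\infty$. For $\xi\in\Cb^d \otimes\cW_{p-m}$ we have
\[
(1\otimes V)Y\xi = \bigg( \sum_t a_t \otimes\lambda_t \otimes 1 \bigg) (1\otimes V)\xi
+ \sum_t \big( a_t \otimes (VU_t - (\lambda_t \otimes 1)V)\big) \xi .
\]
Project both sides onto $\Cb^d \otimes\ell^2 (B_n )\otimes\cK$, which contains the range of $1\otimes V$. The lemma then yields
\[
\| Y\xi \| \leq \| (1\otimes V)Y\xi \| \leq \kappa R \| \xi \| .
\]
The same holds for $Y^*$, since passing to the adjoint does not change $R$.
We apply these inequalities $2l$ times in succession, starting from the vectors $e_j \otimes 1\in\Cb^d \otimes\cW_0$, to obtain
\[
\Eb \| Y \|^{4l} \leq \Eb \Tr \big( (Y^* Y)^{2l} \big)
= N\sum_{j=1}^d \| (Y^* Y)^l (e_j \otimes 1) \|^2 \leq dN(\kappa R)^{4l} .
\]
By Markov's inequality the probability in question is at most $dN(\kappa R/(R+\varepsilon ))^{4l}$, which tends to zero.
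\end{proof}

\section{Crossed products by $F_r$}\label{S-crossed}

We again allow $r=\infty$. In that case we define $R_n (a)$ using the balls of a subgroup which contains the support of $a$ and is
generated by finitely many of the free generators. Proposition~\ref{P-norm} then holds for Haar measure on $\cU (N)^\infty$,
because $Y$ depends only on the corresponding coordinates.

\begin{theorem}\label{T-rf mf}
If $F_r \curvearrowright X$ is a residually finite continuous action on a compact metrizable space, then
$C(X)\rtimes_\lambda F_r$ is MF.
\end{theorem}

\begin{proof}
Take maps $\zeta_k : E_k \to X$ as in Section~\ref{S-defn}, such that each $t\neq e$ has no fixed point in $E_k$ for large $k$.
Let functions on $E_k$ act on $\ell^2 (E_k )$ by multiplication, and put $w_{k,t} \delta_z = \delta_{tz}$.
Let $\cA$ be the $^*$-algebra of finite sums $c = \sum_t f_t u_t$. To such a $c$ we associate the family of matrices
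\[
a_k (c) = \big( (f_t \circ\zeta_k )w_{k,t} \big)_{t\in F_r} .
\]
If $r=\infty$, the subgroup used to define $R_n (a_k (c))$ is chosen to depend only on $c$.

Fix a sequence $c_1 ,c_2 ,\dots$ which is dense in $\cA$ for the norm $\| c \|_1 = \sum_t \| f_t \|$.
For each $k$, Proposition~\ref{P-norm}, applied to finitely many events at once, provides an $N_k$ and a homomorphism
$\sigma_k : F_r \to\cU (N_k )$ such that the linear map
\[
\Phi_k (c) = \sum_t (f_t \circ\zeta_k )w_{k,t} \otimes\sigma_k (t)
\]
satisfies
\begin{equation}\label{E-choice}
\| \Phi_k (c_j ) \| \leq R_n (a_k (c_j )) + 1/k \qquad (1\leq j,n\leq k).
\end{equation}
By \eqref{E-equiv} and uniform continuity, $\| w_{k,t} (f\circ\zeta_k )w_{k,t}^* - \alpha_t (f)\circ\zeta_k \| \to 0$ for all $f\in C(X)$
and $t\in F_r$. The maps $\Phi_k$ therefore define a $^*$-homomorphism
$\Phi : \cA\to\prod_k M_{d_k} / \bigoplus_k M_{d_k}$, where $d_k = |E_k |N_k$, and $\| \Phi (c) \| \leq \| c \|_1$.

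We next show that $\Phi$ is contractive for the reduced norm. Fix $c\in\cA$ and $n\geq 1$. As $z$ ranges over $E_k$, the sets
$\{ \delta_{hz} \otimes\delta_h : h\in B_n \}$ partition the standard basis of $\ell^2 (E_k )\otimes\ell^2 (B_n )$.
With respect to this partition, the block matrix in the definition of $R_n (a_k (c))$ is the direct sum of the scalar matrices
\[
\big[ f_{gh^{-1}} (\zeta_k (gz)) \big]_{g,h\in B_n} \qquad (z\in E_k ).
\]
Since $B_n$ is finite, \eqref{E-equiv} shows that replacing $\zeta_k (gz)$ by $g\zeta_k (z)$ changes these matrices
by $o(1)$ in norm as $k\to\infty$, uniformly in $z$. After the replacement they are compressions of the operators
$\pi_{\zeta_k (z)} (c)$, and so have norm at most $\| c \|$. Thus if $c$ is one of the $c_j$, then \eqref{E-choice} gives
\[
\| \Phi (c) \| \leq \limsup_{k\to\infty} R_n (a_k (c)) \leq \| c \| + 2\sum_t \| f_t \| \sqrt{|t|/n} .
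\]
Letting $n\to\infty$ we get $\| \Phi (c_j ) \| \leq \| c_j \|$ for all $j$. By $\| \cdot \|_1$-density the same inequality holds
on all of $\cA$, and so $\Phi$ extends to a $^*$-homomorphism on $C(X)\rtimes_\lambda F_r$.

It remains to check injectivity. Let $c\in\cA$. For large $k$, no $t\neq e$ with $f_t \neq 0$ has a fixed point in $E_k$,
so for every $z\in E_k$ the compression of $\Phi_k (c)$ to $\delta_z \otimes\Cb^{N_k}$ is the scalar $f_e (\zeta_k (z))$.
As $\zeta_k (E_k )$ is $1/k$-dense, it follows that $\| \cE (c) \| \leq \| \Phi (c) \|$. By continuity this holds
on the whole crossed product. If $\Phi (c) = 0$ we thus have $\cE (c^* c) = 0$, and $c=0$ because $\cE$ is faithful.
\end{proof}

The converse is the rank argument of \cite[Lemma~3.9]{KerNow12}. We avoid its perturbation estimates by lifting a single
self-adjoint element, and we build the finite action as in the proof of \cite[Lemma~5.1]{KerNow12}, which is due to Hanfeng Li.

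\begin{lemma}\label{L-mf rf}
If $F_r \curvearrowright X$ is a continuous action on a zero-dimensional compact metrizable space and
$C(X)\rtimes_\lambda F_r$ is MF, then the action is residually finite.
\end{lemma}

\begin{proof}
Let $\Phi$ be an embedding of the crossed product into $\prod_k M_{d_k} / \bigoplus_k M_{d_k}$.
Let $\varepsilon > 0$ and let $K$ be a finite set of free generators. Choose a finite clopen partition $\sC$ of $X$ such that
$sC$ has diameter less than $\varepsilon$ for all $C\in\sC$ and $s\in K\cup \{ e\}$.
Let $Z_1 ,\dots ,Z_n$ be the nonempty members of the common refinement of the partitions $s\sC$ for $s\in K\cup \{ e\}$.

Lift $\Phi (\sum_j j1_{Z_j} )$ to a bounded sequence $(h_k )$ of self-adjoint matrices. Since $\prod_{j=0}^n (h_k - j)\to 0$,
rounding the eigenvalues gives another lift, which we again call $(h_k )$, with all spectra in $\{ 0,\dots ,n\}$.
For $j\geq 1$ let $p_k (Z_j )$ be the spectral projection of $h_k$ at $j$. It is given by a polynomial in $h_k$ that does not
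depend on $k$, and so $(p_k (Z_j ))_k$ lifts $\Phi (1_{Z_j} )$. Extend $p_k$ additively to unions of the sets $Z_j$.

For $s\in K$ and $C\in\sC$, the element $\Phi (u_s 1_C )$ is a partial isometry from $\Phi (1_C )$ to $\Phi (1_{sC} )$.
Lift it to a sequence $(v_k )$ with $v_k = p_k (sC)v_k p_k (C)$. For large $k$ we have $\| v_k^* v_k - p_k (C) \| < 1$ and
$\| v_k v_k^* - p_k (sC) \| < 1$, so that $v_k$ maps the range of $p_k (C)$ bijectively onto that of $p_k (sC)$.
Hence there is a $k_0$ such that
\[
\rank p_k (C) = \rank p_k (sC) \qquad (k\geq k_0 ,\ s\in K,\ C\in\sC ).
\]
Since $\Phi$ is injective, there is a $k_1 \geq k_0$ such that $m_j = \sum_{k=k_0}^{k_1} \rank p_k (Z_j )$ is positive for every $j$.

Take a finite set $E$ and a map $\zeta : E\to X$ which sends exactly $m_j$ points into $Z_j$ for each $j$.
Its image is $\varepsilon$-dense, and $|\zeta^{-1} (C)| = |\zeta^{-1} (sC)|$ for $s\in K$ and $C\in\sC$.
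We may thus let each $s\in K$ act on $E$ by a permutation which carries $\zeta^{-1} (C)$ onto $\zeta^{-1} (sC)$ for all $C\in\sC$.
Letting the other generators act trivially, we obtain an action of $F_r$.
If $s\in K$ and $\zeta (z)\in C$, then $\zeta (sz)$ and $s\zeta (z)$ both lie in $sC$, and so their distance is less than $\varepsilon$.
\end{proof}

\begin{theorem}[Kerr--Nowak]\label{T-main}
For $1\leq r\leq\infty$, a continuous action of $F_r$ on a zero-dimensional compact metrizable space $X$ is
residually finite if and only if $C(X)\rtimes_\lambda F_r$ is MF.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{T-rf mf} and Lemma~\ref{L-mf rf}.
\end{proof}

Taking $X$ to be a point recovers the result of Haagerup and Thorbj{\o}rnsen that $C^*_\lambda (F_r )$ is MF.

\begin{thebibliography}{99}

\bibitem{BanBoeHan23}
A. S. Bandeira, M. T. Boedihardjo, and R. van Handel. Matrix concentration inequalities and free probability.
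{\it Invent. Math.} {\bf 234} (2023), 419--487.

\bibitem{BKNPW26}
A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti, and R. Wang. Matrix concentration and equivalent operators
on Fock spaces. arXiv:2610.01982.

\bibitem{BlaKir97}
B. Blackadar and E. Kirchberg. Generalized inductive limits of finite-dimensional $C^*$-algebras.
{\it Math. Ann.} {\bf 307} (1997), 343--380.

\bibitem{BorCol23}
C. Bordenave and B. Collins. Norm of matrix-valued polynomials in random unitaries and permutations. arXiv:2304.05714.

\bibitem{BroOza08}
N. P. Brown and N. Ozawa. {\it $C^*$-Algebras and Finite-Dimensional Approximations.}
Graduate Studies in Mathematics, 88. Amer. Math. Soc., Providence, RI, 2008.

\bibitem{CheGarTroHan24}
C.-F. Chen, J. Garza-Vargas, J. A. Tropp, and R. van Handel. A new approach to strong convergence. arXiv:2405.16026.

\bibitem{CheGarHan24}
C.-F. Chen, J. Garza-Vargas, and R. van Handel. A new approach to strong convergence II. The classical ensembles.
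arXiv:2412.00593.

\bibitem{ColMal14}
B. Collins and C. Male. The strong asymptotic freeness of Haar and deterministic matrices.
{\it Ann. Sci. \'Ec. Norm. Sup\'er. (4)} {\bf 47} (2014), 147--163.

\bibitem{GaoKunMj26}
D. Gao, S. Kunnawalkam Elayavalli, and M. Mj. Strongly converging unitary representations for extensions by exact groups.
arXiv:2607.29571.

\bibitem{HaaTho05}
U. Haagerup and S. Thorbj{\o}rnsen. A new application of random matrices: ${\rm Ext}(C^*_{\rm red} (F_2 ))$ is not a group.
{\it Ann. of Math. (2)} {\bf 162} (2005), 711--775.

\bibitem{Has07}
M. B. Hastings. Random unitaries give quantum expanders. {\it Phys. Rev. A} {\bf 76} (2007), 032315.

\bibitem{KerNow12}
D. Kerr and P. W. Nowak. Residually finite actions and crossed products.
{\it Ergodic Theory Dynam. Systems} {\bf 32} (2012), 1585--1614. arXiv:1104.1216.

\bibitem{Par20}
F. Parraud. On the operator norm of non-commutative polynomials in deterministic matrices and iid Haar unitary matrices.
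arXiv:2005.13834.

\bibitem{Rai14}
T. Rainone. MF actions and $K$-theoretic dynamics. {\it J. Funct. Anal.} {\bf 267} (2014), 542--578.

\bibitem{RaiSch19}
T. Rainone and C. Schafhauser. Crossed products of nuclear $C^*$-algebras and their traces.
{\it Adv. Math.} {\bf 347} (2019), 105--149.

\bibitem{Shl26}
D. Shlyakhtenko. Failure of strong convergence of matrices with fermionic entries. arXiv:2606.28648.

\end{thebibliography}

\end{document}
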